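\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{-#1-}\ }

\begin{document}

\title{Instantons and Borel summation of the semi-classical expansion of the partition function\thanks{\textbf{Keywords:} partition function, semi-classical expansion, Borel summation, instanton, complex deformation; \textbf{A.M.S. subject classification:} 35K08, 40G10, 81Q20.}}
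\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Schr\"odinger operator on $\R^\nu$ whose potential is analytic, confining, and has a unique non-degenerate global minimum. We show that its partition function at time $t$ is the Borel sum of its $h$-expansion whenever there is no real instanton of period $t$. Neither the time nor the anharmonicity has to be small. The condition is necessary in dimension one. In every dimension it is equivalent to the summability of all correlation functions, and also to the summability of the partition functions of all nearby potentials. Under a virial condition we also obtain the Borel summability of the ground state energy.
\end{abstract}

\section{Introduction}

\step{1} Consider on $\R^\nu$ the operator
\[ H:=-h^2\partial_x^2+V(x),\qquad \partial_x^2:=\partial_{x_1}^2+\dots+\partial_{x_\nu}^2 , \]
where $V$ is analytic, confining, and has a unique non-degenerate global minimum $V(0)=0$. For fixed $t>0$, its partition function has an asymptotic expansion
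\begin{equation}\label{exp}
\Theta(t,h):=\Tr\bigl(e^{-\frac th H}\bigr)\sim a_0(t)+a_1(t)h+a_2(t)h^2+\cdots\qquad(h\to0^+),
\end{equation}
which usually diverges. We ask when $\Theta$ is the Borel sum of this series.

Harg\'e [Ha1, Theorem 2.3] proved that it is when $V$ is a harmonic potential perturbed by the Fourier transform of a measure with Gaussian decay. The perturbation must be small, and its allowed size decreases exponentially with $t$. We replace these assumptions by a growth condition at infinity and by a condition on the real classical dynamics:
\begin{center}
the equation $\ddot\gamma=2\partial_xV(\gamma)$ has no $t$-periodic solution other than $\gamma=0$.
\end{center}
We obtain the full conclusion of [Ha1, Theorem 2.3], and we show that the dynamical condition is optimal (Theorem \ref{main} and Corollary \ref{cor}).

\step{2} The idea that singularities in the Borel plane are actions of classical solutions goes back to Balian and Bloch [B-B] and to 't~Hooft [tH]; see also [B-C-D-S]. Serone, Spada and Villadoro [S-S-V] decompose the path integral into Lefschetz thimbles. They argue, at a physical level of rigour, that perturbation theory is Borel summable to the exact result for one-dimensional potentials with a single, non-degenerate critical point. Corollary \ref{cor} proves this for the partition and correlation functions of our class of potentials, together with the converse.

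On the mathematical side, eigenvalues of the anharmonic oscillator are treated in [G-G-S], and one-dimensional polynomial potentials by the exact WKB method [Vo, D-D-P]. Rezende [Re] obtains Borel summable stationary phase expansions on Hilbert spaces, for data given by Fourier transforms of measures. For the small time expansion of the heat kernel, [Ha2] proves summability, again for Fourier transforms of measures. Li, Li and Tang [L-L-T] prove the local convergence of the Borel transform on analytic manifolds and study Kontsevich's conjecture on its singularities. For (\ref{exp}) in arbitrary dimension, we know of no theorem going beyond [Ha1].

\step{3} Here are some examples.
\begin{itemize}
\item Let $V$ be a convex polynomial on $\R^\nu$ with a non-degenerate minimum at $0$. Then $\Theta$ is the Borel sum of (\ref{exp}) for every $t$.
\item Let $\nu=1$ and $V=x^2/4+k(1-e^{-x^2/2})$. This example is covered by [Ha1] when $|k|$ is small, depending on $t$. We get summability for every $t$ and every $k>-1/2$, that is, as long as $0$ is a non-degenerate minimum.
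\item Let $\nu=1$ and $V=x^2/4+3(1-\cos x)$, which has secondary wells. There is no $t$ for which $\Theta$ is the Borel sum of (\ref{exp}). Nevertheless each eigenvalue is the Borel sum of its own expansion, by Theorem \ref{eig}. Eigenvalues were left aside in [Ha1].
\end{itemize}
Two points remain open. For $\nu\geqslant2$ we do not exclude an exceptional potential whose instantons cancel exactly in the trace. We prove only that such a cancellation cannot hold for all correlation functions, nor for all nearby potentials. Also, the virial condition of Theorem \ref{eig} is not claimed to be necessary.

\step{4} We do not expand around the harmonic oscillator. The function $\Theta$ is always the Laplace transform of a distribution $\hat\theta(t,\sigma)$, and we study this distribution in two ranges.

For $\sigma$ of size $L^2$ with $L$ large, we rotate the ball of radius $3L$ by an angle of order $1/L$ in $\C^\nu$. The deformed operator is strongly absorbing for $|x|\geqslant L$. Hence it can be replaced by a Dirichlet operator, whose trace continues beyond the half-plane $\re h>0$. This shows that $\hat\theta$ is holomorphic in the far part of a parabola, whatever the potential does on a compact set (Section \ref{secdef}).

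For bounded $\sigma$, a Phragm\'en--Lindel\"of argument reduces the problem to real $h$. The Borel transform of the heat parametrix at time $\tau$ has a radius of convergence at least of order $1/\tau$. Cutting $[0,t]$ into sufficiently many pieces therefore represents $\hat\theta$ exactly by a finite-dimensional integral (Section \ref{secred}). Its singularities are studied in Section \ref{secfin}.

Several ingredients are classical: complex deformation [A-C, Hu], Agmon weights, Hadamard's parametrix, and the reduction to broken trajectories [Mi]. The last one was used by Colin de Verdi\`ere [CdV] to detect closed geodesics in the heat trace at complex time. The virial condition is the one used for barrier top resonances [B-C-D].

\section{Notation and main results}

We write $B_r$ for the open ball of $\R^\nu$ with centre $0$ and radius $r$, $D_{U,r}$ for the complex $r$-neighbourhood of a set $U$, and $\mathcal A(U)$ for the space of holomorphic functions on $U$. The Hessian of $V$ is $V''$, and $\partial_r:=\frac x{|x|}\cdot\partial_x$. We set
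\[ \C^+:=\{\re h>0\},\qquad S_\kappa:=\{\sigma\in\C\mid|\im\sigma^{1/2}|^2<\kappa\}, \]
\[ \lambda:=1/h,\qquad\alpha:=\arg h,\qquad P:=H/h=-h\partial_x^2+\lambda V. \]
The set $S_\kappa$ is the interior of a parabola and contains $D_{\R^+,\kappa}$. The constants $c,C>0$ may change from line to line.

Throughout the paper, $V$ is holomorphic on a strip $D_{\R^\nu,\rho}$, real on $\R^\nu$, and there are $c_0,C_0,R>0$ such that
\begin{gather}
V(0)=0,\qquad V(x)\geqslant c_0x^2\quad(x\in\R^\nu),\tag{H1}\\
\frac{V(x)}{|x|}+\Bigl|\partial_sV\Bigl(x+s\frac x{|x|}\Bigr)\Bigr|\leqslant C_0\,\partial_rV(x)\quad(x\in\R^\nu,\ |x|\geqslant R,\ s\in\C,\ |s|<\rho).\tag{H2}
\end{gather}

Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $D_{\R^\nu,\rho}$. Let $\mathcal B_0$ consist of those which are real on $\R^\nu$ and vanish at $0$ with their gradient. For $n\geqslant1$ and $f=(f_1,\dots,f_n)\in\mathcal B^n$, the correlation function is
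\[ \Theta_f(t,h):=\Tr\bigl(f_1e^{-tP/n}\cdots f_ne^{-tP/n}\bigr). \]
The choice $n=1$, $f_1=1$ gives $\Theta$, and we then omit the index $f$.

For $h\in\C^+$, $P$ is defined by a closed sectorial form on
\[ \mathcal Q:=\{u\in H^1(\R^\nu)\mid V^{1/2}u\in L^2\}. \]
By (H1) and Appendix A, $\Theta_f(t,\cdot)$ is holomorphic on $\C^+$ and bounded by $C(|\lambda|/\re\lambda)^\nu$. Hence there is a unique tempered distribution $\hat\theta_f(t,\cdot)$, supported in $[0,+\infty[$, such that
\begin{equation}\label{laplace}
\Theta_f(t,h)=\int_0^{+\infty}\hat\theta_f(t,\sigma)e^{-\sigma/h}\frac{d\sigma}h\qquad(h\in\C^+)
\end{equation}
in the sense of distributions.

\begin{definition}
A function of $h$ is \emph{summable} if, for small $h>0$, it equals $\int_0^{+\infty}\hat u(\sigma)e^{-\sigma/h}\frac{d\sigma}h$, with $\hat u$ holomorphic and of at most exponential growth on some $D_{\R^+,\kappa}$. Equivalently, it has a Borel summable expansion and is equal to the Borel sum.
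\end{definition}

If $\Theta_f(t,\cdot)$ is summable, then $\hat\theta_f(t,\cdot)$ is analytic on $]0,+\infty[$, because the Laplace transform is injective.

The action of a $t$-periodic loop is
\[ \mathcal S(\gamma):=\int_0^t\Bigl(\frac14\dot\gamma^2+V(\gamma)\Bigr)ds, \]
and its critical points solve
\begin{equation}\label{newton}
\ddot\gamma=2\partial_xV(\gamma).
\end{equation}

\begin{definition}
An \emph{instanton of period $t$} is a real $t$-periodic solution of (\ref{newton}) other than $\gamma=0$. It may be constant, and $t$ need not be its least period. We denote by $\Sigma_t\subset\,]0,+\infty[$ the set of actions of these instantons.
\end{definition}

For a periodic solution we have
\begin{equation}\label{max}
\dot\gamma^2+2\gamma\cdot\partial_xV(\gamma)=\tfrac12\tfrac{d^2}{ds^2}\gamma^2\leqslant0\quad\text{when $|\gamma|$ is maximal.}
\end{equation}
By (H2), all instantons therefore lie in $B_R$, and $\Sigma_t$ is bounded. A compact connected manifold of critical points is called \emph{non-degenerate} if its tangent space at each point is the kernel of the Hessian.

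\begin{proposition}\label{structure}
Let $t>0$. The set $\Sigma_t$ is finite, and the following holds.
\begin{enumerate}
\item For every $f$, $\hat\theta_f(t,\cdot)$ is analytic on $]0,+\infty[\,\setminus\Sigma_t$. Near $0$ it is the product of $1_{\sigma\geqslant0}$ and an analytic function.
\item For every $\sigma_0\in\Sigma_t$, there is an $f$ such that $\hat\theta_f(t,\cdot)$ is not analytic at $\sigma_0$.
\item Suppose that the instantons of action $\sigma_0\in\Sigma_t$ form finitely many non-degenerate manifolds, and that those of largest dimension have the same Morse index. Then $\hat\theta(t,\cdot)$ is not smooth near $\sigma_0$.
\end{enumerate}
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}. For every $t>0$, the following assertions are equivalent.
\begin{enumerate}
\item There is no instanton of period $t$.
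\item All the functions $\Theta_f(t,\cdot)$, and in particular $\Theta(t,\cdot)$, are summable.
\item The partition function of $V+q$ at time $t$ is summable for every $q\in\mathcal B_0$ with sufficiently small norm in $C^2(\R^\nu)$.
\end{enumerate}
Moreover, let $I\subset\,]0,+\infty[$ be a compact set of times satisfying assertion 1, and let $f\in\mathcal B^n$. Then there are $\kappa,K,K_1>0$ such that $\hat\theta_f|_{\sigma>0}$ extends to an element of $\mathcal C^0(I,\mathcal A(S_\kappa))$ with
\begin{equation}\label{growth}
|\hat\theta_f(t,\sigma)|\leqslant K_1e^{K|\sigma|^{1/2}}\qquad(t\in I,\ \sigma\in S_\kappa),
\end{equation}
and \textup{(\ref{laplace})} holds as an absolutely convergent integral for every $h\in\C^+$.
\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item If $x\cdot\partial_xV(x)>0$ for $x\neq0$, for instance if $V$ is convex, then the assertions of Theorem \ref{main} hold for every $t>0$.
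\item Let $\nu=1$ and $t>0$. Then $\Theta(t,\cdot)$ is summable if and only if there is no instanton of period $t$, if and only if $0$ is the only real critical point of $V$.
\end{enumerate}
\end{corollary}

Let $P_0:=-\partial_x^2+\frac12x\cdot V''(0)x$. As $h\to0^+$, the $k$-th eigenvalue of $H/h$ tends to the $k$-th eigenvalue of $P_0$ [C-F-K-S, Theorem 11.1].

\begin{theorem}\label{eig}
Assume \textup{(H1)}, \textup{(H2)} and
\begin{equation}\label{virial}
2V(x)+x\cdot\partial_xV(x)>0\qquad(x\in\R^\nu,\ x\neq0).
\end{equation}
Let $E_0$ be a simple eigenvalue of $P_0$, for instance the lowest one. Then the eigenvalue $E(h)$ of $H/h$ which tends to $E_0$ is summable.
\end{theorem}

\begin{remark}\label{examples}
\leavevmode
\begin{itemize}
\item (H2) holds for polynomials whose leading homogeneous part is positive away from $0$. Since $\partial_rV\to+\infty$, it is preserved, with $\rho/2$ in place of $\rho$, when an element of $\mathcal B_0$ is added to $V$.
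\item A convex polynomial with $V(0)=0$, $\partial_xV(0)=0$ and $V''(0)>0$ satisfies (H1) and (H2). Indeed, $v(s):=V(sx)$ and $v'$ are non-negative and increasing on $[0,1]$, so $v(1)\leqslant v'(1)$. The equivalence of norms on polynomials of bounded degree gives $v''(0)\leqslant Cv(1)$ and $\sup_{|s|\leqslant2}|v'(s)|\leqslant Cv'(1)$.
\item Corollary \ref{cor} contains [Ha1, Theorem 2.3]. In the notation of that paper, $\Theta_H^{\rm conj}$ is the partition function of $V=\frac14(\boldsymbol\omega x)^2-c(x)+c(0)$, and $c-c(0)\in\mathcal B_0$. The second smallness condition there gives $|c''|\leqslant M'_\mu<\alpha_\nu\omega_\flat^2$ with $\alpha_\nu<1/68$. So $V$ is uniformly convex.
\end{itemize}
\end{remark}

\section{Complex deformation}\label{secdef}

We fix $f\in\mathcal B^n$ and a compact set $I\subset\,]0,+\infty[$. The constants in this section do not depend on $t\in I$, on $h$, or on the parameter $L\geqslant\max(1,2R)$.

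\subsection{The deformed operator}

Let $\ell:[0,+\infty[\,\to[0,4]$ be smooth and eventually constant, with $0\leqslant\ell'\leqslant1$ and $\ell(u)=u$ for $u\leqslant3$. For small $\zeta\in\C$, let
\[ F(x):=\ell\Bigl(\frac{|x|}L\Bigr)\frac x{|x|},\qquad z=z(x):=x+\zeta F(x),\qquad J:=1+\zeta F'(x). \]
The matrix $F'$ is real symmetric, its eigenvalues lie in $[0,1/L]$, and $F'=1/L$ on $B_{3L}$. Let $\mathfrak b:=\frac12\partial_x\log\det J$ and $W:=\operatorname{div}(J^{-2}\mathfrak b)+\mathfrak b\cdot J^{-2}\mathfrak b$. Then $|W|\leqslant C$, and $W=0$ on $B_{3L}$. For $u,v\in\mathcal Q$ we set
\[ p_\zeta(u,v):=\int_{\R^\nu}\Bigl(hJ^{-2}\partial_xu\cdot\partial_x\bar v+\bigl(hW+\lambda V(z)\bigr)u\bar v\Bigr)dx. \]
For real $\zeta$, this is the form of $P$ transported by the unitary map $u\mapsto(\det J)^{1/2}u\circ z$.

\begin{lemma}\label{pot}
Let $\vartheta>0$ be small enough. Then $|V(z)-V(x)|\leqslant V(x)/2$ for $|\zeta|\leqslant2\vartheta$. For $\zeta=i\vartheta$,
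\begin{equation}\label{imV}
\im V(z)\geqslant\frac{cV(x)-C}L\ \text{ if }|x|\leqslant3L,\qquad\im V(z)\geqslant cL\ \text{ if }|x|\geqslant L .
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\geqslant R+\rho/2$, apply (H2) at the points $x-sx/|x|$, $0\leqslant s\leqslant\rho/2$, and integrate in $s$. This gives $\frac\rho2\partial_rV(x)\leqslant C_0V(x)$. So $\partial_rV\leqslant CV$ for all $|x|\geqslant R$.

By (H2) and Cauchy's estimate, for $|x|\geqslant R$ and $s=\zeta\ell(|x|/L)$,
\[ V(z)=V(x)+\bigl(s+O(|s|^2)\bigr)\partial_rV(x). \]
For $|x|\leqslant R$ we have $V(z)=V(x)+O(|\zeta|x^2/L)$. The first claim follows. For $\zeta=i\vartheta$ we also get
\begin{equation}\label{imV2}
\im V(z)\geqslant\frac\vartheta2\,\ell\Bigl(\frac{|x|}L\Bigr)\partial_rV(x)\geqslant c\,\ell\Bigl(\frac{|x|}L\Bigr)\frac{V(x)}{|x|}\qquad(|x|\geqslant R).
\end{equation}
With (H1) and the estimate on $B_R$, this yields (\ref{imV}).
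\end{proof}

We fix such a $\vartheta$, small enough for what follows, and write $p:=p_{i\vartheta}$. From now on $z$ and $J$ refer to $\zeta=i\vartheta$. Let $0\leqslant\alpha<\pi/2$. For $m\in[0,1]$,
\[ \re\frac{e^{i\alpha}}{(1+i\vartheta m)^2}=\frac{(1-\vartheta^2m^2)\cos\alpha+2\vartheta m\sin\alpha}{(1+\vartheta^2m^2)^2}\geqslant c(\cos\alpha+m). \]
With $\beta:=C(|h|+|\lambda|/L)$, this and Lemma \ref{pot} give
\begin{align}
\re\bigl(hJ^{-2}\xi\cdot\bar\xi\bigr)&\geqslant c|h|\bigl(\cos\alpha+L^{-1}1_{|x|\leqslant3L}\bigr)|\xi|^2\qquad(\xi\in\C^\nu),\label{kin}\\
\re\bigl(hW+\lambda V(z)\bigr)&\geqslant c|\lambda|\bigl(V(x)\cos\alpha+L\,1_{|x|\geqslant L}\bigr)-\beta.\label{abs}
\end{align}
So $p$ is closed and sectorial. By Appendix A, its operator $\tilde P$ satisfies
\begin{equation}\label{norms}
\|e^{-s\tilde P}\|\leqslant e^{\beta s},\qquad\|e^{-s\tilde P}\|_1\leqslant C(s\cos\alpha)^{-\nu}e^{\beta s},
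\end{equation}
where $\|\cdot\|_1$ is the trace norm. We claim that
\begin{equation}\label{same}
\Theta_f(t,h)=\Tr\bigl(f_1(z)e^{-t\tilde P/n}\cdots f_n(z)e^{-t\tilde P/n}\bigr)\qquad(0\leqslant\alpha<\pi/2).
\end{equation}
Indeed, for $h>0$ the forms $p_\zeta$, $|\zeta|<2\vartheta$, are a holomorphic family of closed sectorial forms on $\mathcal Q$. The corresponding trace is holomorphic in $\zeta$ by Appendix A. It equals $\Theta_f$ for real $\zeta$, hence for $\zeta=i\vartheta$. Analytic continuation in $h$ then gives (\ref{same}).

\subsection{Comparison with a Dirichlet problem}

Let $P^D$ be the operator $-h(1+i\vartheta/L)^{-2}\partial_x^2+\lambda V(z)$ on $B_{3L}$ with Dirichlet conditions. Its form is the restriction of $p$ to $H^1_0(B_{3L})$. We extend $e^{-sP^D}$ by $0$ on $L^2(\R^\nu\setminus B_{3L})$, and define $\Theta^D_f$ by replacing $\tilde P$ with $P^D$ in (\ref{same}).

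\begin{lemma}\label{dirichlet}
There is $\delta_0>0$ such that, for large $L$, the function $\Theta_f^D(t,\cdot)$ is holomorphic for $0\leqslant\alpha\leqslant\frac\pi2+\frac{\delta_0}L$ and satisfies there
\begin{equation}\label{D1}
|\Theta_f^D|\leqslant C(L^3|\lambda|)^{\nu/2}e^{C|\lambda|/L}.
\end{equation}
Moreover, for $\lambda=\frac1L-i\mu$ with $\mu\geqslant0$,
\begin{equation}\label{D2}
|\Theta_f-\Theta_f^D|\leqslant e^{CL-cL\mu}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{-1-} If $\delta_0$ is small, then in the stated sector $\re(h(1+i\vartheta/L)^{-2})\geqslant c|h|/L$. Since $\cos\alpha\geqslant-\delta_0/L$, Lemma \ref{pot} also gives $\re(\lambda V(z))\geqslant-C|\lambda|/L$ on $B_{3L}$. Appendix A yields holomorphy and
\[ \|e^{-sP^D}\|\leqslant e^{Cs|\lambda|/L},\qquad\|e^{-sP^D}\|_1\leqslant C(L^3|\lambda|/s)^{\nu/2}e^{Cs|\lambda|/L}. \]
This proves (\ref{D1}).

\step{2} Let $\lambda=\frac1L-i\mu$. Let $\omega$ be a real bounded Lipschitz function whose gradient vanishes for $|x|>3L$. By (\ref{kin}), (\ref{abs}) and the Cauchy--Schwarz inequality, for $u\in\mathcal Q$,
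\begin{equation}\label{agmon}
\re p(u,\omega^2u)\geqslant\int\Bigl(\bigl(c_1|\lambda|L\,1_{|x|\geqslant L}-\beta\bigr)\omega^2-C_1|h|L\,|\partial_x\omega|^2\Bigr)|u|^2dx.
\end{equation}
Let $T:=t/2n$. Choose $\varepsilon>0$ with $\varepsilon/T+2C_1\varepsilon^2\leqslant c_1$ for all $t\in I$, and put
\[ \Lambda:=\varepsilon|\lambda|L,\qquad\eta_k(x):=\min\bigl(1,\max(0,|x|/L-k)\bigr). \]
Let $\|u_0\|=1$, $u(s):=e^{-s\tilde P}u_0$ and $u^D(s):=e^{-sP^D}u_0$.

First take $\omega=e^{\Lambda\eta_1s/T}$, for $0\leqslant s\leqslant T$. Then (\ref{agmon}) gives $\frac d{ds}\|\omega u\|^2\leqslant2\beta\|\omega u\|^2$, and likewise for $u^D$. So $u(T)$ and $u^D(T)$ have norm at most $e^{\beta T-\Lambda}$ in $L^2(|x|\geqslant2L)$.

Next take $\omega=e^{\Lambda(1-\eta_2)}-1$ and $w:=u-u^D$. The function $\omega^2w$ lies in $H^1_0(B_{3L})$, so it is a test function for both equations. We have $\omega w(0)=0$, $\|w(s)\|\leqslant2e^{\beta s}$ and
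\[ |\partial_x\omega|^2\leqslant2\varepsilon^2|\lambda|^2(\omega^2+1)1_{|x|\geqslant2L}. \]
Thus (\ref{agmon}) gives
\[ \tfrac12\tfrac d{ds}\|\omega w\|^2\leqslant\beta\|\omega w\|^2+c_1|\lambda|L\|w\|^2, \]
and $\|\omega w(T)\|\leqslant C(|\lambda|L)^{1/2}e^{\beta T}$. Since $\omega+1=e^\Lambda$ on $B_{2L}$ and $|\lambda|L\geqslant1$, the two estimates together show that
\begin{equation}\label{diff}
\|e^{-T\tilde P}-e^{-TP^D}\|\leqslant C(|\lambda|L)^{1/2}e^{\beta T-\varepsilon|\lambda|L}.
\end{equation}

\step{3} Write each of the two traces with $2n$ semigroup factors of time $T$, and exchange these factors one at a time. In each term we estimate the difference by (\ref{diff}), one other factor in trace norm, and the rest in operator norm. Here $1/\cos\alpha=|\lambda|L$ and $|h|\leqslant L$. So, for some $M$,
\[ |\Theta_f-\Theta^D_f|\leqslant CL^M(|\lambda|L)^Me^{CL+C|\lambda|/L-\varepsilon|\lambda|L}. \]
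For large $L$ this gives (\ref{D2}).
\end{proof}

\subsection{Large values of the Borel variable}

\begin{proposition}\label{large}
There are $\sigma_*,\kappa_*,K>0$ such that, for $t\in I$, the restriction of $\hat\theta_f(t,\cdot)$ to $]\sigma_*,+\infty[$ extends holomorphically to
\[ \bigl\{\re\sigma>\sigma_*,\ |\im\sigma|<\kappa_*(\re\sigma)^{1/2}\bigr\} \]
and is bounded there by $e^{K|\sigma|^{1/2}}$.
\end{proposition}

\begin{proof}
Invert (\ref{laplace}) on the line $\re\lambda=1/L$. The contribution of the lower half of this line is the boundary value, from $\im\sigma<0$, of
\[ \frac1{2\pi}\int_0^{+\infty}e^{\lambda\sigma}\,\Theta_f(t,1/\lambda)\frac{d\mu}\lambda,\qquad\lambda=\frac1L-i\mu. \]
Split $\Theta_f=(\Theta_f-\Theta_f^D)+\Theta^D_f$, and let $L^2/2<\re\sigma<2L^2$. By (\ref{D2}), the first part gives a function which is holomorphic for $\im\sigma<cL/2$ and bounded by $e^{CL}$.

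In the second part, assume first that $\im\sigma<-1$. By (\ref{D1}) and Cauchy's theorem, the half-line can be turned into $\lambda=\frac1L-i\mu e^{-i\varphi}$, where $\varphi=\delta_0/L$. On the new half-line,
\[ |e^{\lambda\sigma}|=\exp\Bigl(\frac{\re\sigma}L-\mu\bigl(\sin\varphi\,\re\sigma-\cos\varphi\,\im\sigma\bigr)\Bigr). \]
For $\im\sigma<\delta_0L/8$ this is at most $e^{2L-\mu\delta_0L/8}$. By (\ref{D1}), the new integral is holomorphic in that region and bounded by $e^{CL}$, if $L$ is large.

The upper half of the line is treated by complex conjugation, which replaces $f_j$ by $\overline{f_j(\bar\cdot)}$. So $\hat\theta_f$ extends from $]L^2/2,2L^2[$ to a rectangle $|\im\sigma|<cL$, with the bound $e^{CL}$. The extensions for different $L$ agree on the real axis, hence wherever two of them are defined.
\end{proof}

\section{Reduction to a finite-dimensional integral}\label{secred}

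In this section $h\in\,]0,1]$. We fix $A>0$ and let $t$ vary in a compact subinterval of $]0,+\infty[$. A quantity is \emph{negligible} if it is $O(h^{-M}e^{-A/h})$ for some $M$.

Let $U(\tau,x,y)$ be the kernel of $e^{-\tau P}$, and let
\[ U_0(\tau,x,y):=(4\pi h\tau)^{-\nu/2}e^{-(x-y)^2/4h\tau}. \]
The Feynman--Kac formula gives $0\leqslant U\leqslant U_0$. By (H1), Mehler's formula and Sobolev's inequality, there is $c_2>0$ such that
\begin{equation}\label{coerc}
U(t,x,x)\leqslant Ch^{-\nu/2}e^{-c_2x^2/h},\qquad\mathcal S(\gamma)\geqslant c_2\max|\gamma|^2
\end{equation}
for every $x$ and every $t$-periodic loop $\gamma$. We define $R_1$ by $c_2R_1^2=2A$ and put $\delta:=\rho/10$.

\begin{lemma}\label{short}
For $\tau_1>0$ small enough, there are bounded holomorphic functions $\psi(\tau,x,y)$ and $\hat a(\tau,x,y,\sigma)$, defined for
\[ |\tau|<\tau_1,\quad y\in D_{B_{R_1},\delta},\quad|x-y|<2\delta,\quad|\sigma|<2A, \]
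with the following properties for real $x,y$ and $\tau\in\,]0,\tau_1[$.
\begin{enumerate}
\item The function $\phi:=\frac{(x-y)^2}{4\tau}+\tau\psi$ is the action of the unique solution of \textup{(\ref{newton})} which goes from $y$ to $x$ in time $\tau$ and stays within distance $5\delta$ of $y$. Moreover $\psi\geqslant0$ and $\hat a|_{\sigma=0}>0$.
\item Uniformly for $|y|\leqslant R_1$ and $|x-y|\leqslant\delta$, up to a negligible term,
\[ U(\tau,x,y)=(4\pi h\tau)^{-\nu/2}e^{-\phi/h}\int_0^A\hat a(\tau,x,y,\sigma)e^{-\sigma/h}\frac{d\sigma}h. \]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{-1-} Let $|x-y|<4\delta$ and $|\tau|<\tau_0$, with $\tau_0$ small. By contraction, the equation
\[ \gamma(u)=y+u(x-y)-2\tau^2\int_0^1\min(u,v)\bigl(1-\max(u,v)\bigr)\partial_xV(\gamma(v))\,dv \]
has a unique solution on $[0,1]$ with $|\gamma-y|\leqslant5\delta$. It is holomorphic in $(\tau,x,y)$ and satisfies
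\begin{equation}\label{invar}
|\gamma(u)-y|\leqslant u|x-y|+(1-u)\delta.
\end{equation}
Write $\gamma(u)=y+u(x-y)+\tau^2\xi(u)$. The action of $s\mapsto\gamma(s/\tau)$ has the stated form, with $\psi=\int_0^1(\frac14\tau^2\xi'^2+V(\gamma))du$. As usual, $2\partial_x\phi$ is the final velocity and $\partial_\tau\phi+(\partial_x\phi)^2=V$. Hence, for any function $a$,
\begin{equation}\label{conj}
(\partial_\tau+P)\bigl(\tau^{-\nu/2}e^{-\phi/h}a\bigr)=\tau^{-\nu/2}e^{-\phi/h}(\mathcal T-h\partial_x^2)a,
\end{equation}
where $\mathcal T:=\partial_\tau+2\partial_x\phi\cdot\partial_x+\tau\partial_x^2\psi$.

\step{2} Integrating along $\gamma$, we solve $\mathcal Ta_0=0$ and $\mathcal Ta_{j+1}=\partial_x^2a_j$ by
\begin{align*}
a_0&:=\exp\Bigl(-\tau^2\int_0^1u\,(\partial_x^2\psi)(u\tau,\gamma(u),y)\,du\Bigr),\\
a_{j+1}&:=\tau a_0\int_0^1\frac{\partial_x^2a_j}{a_0}(u\tau,\gamma(u),y)\,du .
\end{align*}
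The functions $a_0^{\pm1}$ are bounded for $|x-y|<3\delta$. Fix $k\geqslant1$ and let $r_j:=3\delta-j\delta/k$ for $0\leqslant j\leqslant k$. By (\ref{invar}), $|x-y|<r_j$ implies $|\gamma-y|<r_j$. So, if $|a_j|\leqslant M_j|\tau|^j$ for $|x-y|<r_j$, Cauchy's estimate gives
\[ |a_{j+1}|\leqslant\frac{Ck^2M_j}{j+1}|\tau|^{j+1}\qquad\text{for }|x-y|<r_{j+1}. \]
After $k$ steps, since $k^{2k}/k!\leqslant e^{2k}k!$, we get $|a_k|\leqslant C(C_2|\tau|)^kk!$ for $|x-y|<2\delta$. We take $\tau_1\leqslant\tau_0$ with
\begin{equation}\label{tau1}
4AC_2\tau_1\leqslant1,\qquad16A\tau_1\leqslant\delta^2,
\end{equation}
and define $\hat a:=\sum_ka_k\sigma^k/k!$.

\step{3} Let $a:=\int_0^A\hat a\,e^{-\sigma/h}\frac{d\sigma}h$. Since $\mathcal T\hat a=\int_0^\sigma\partial_x^2\hat a$, an integration by parts gives
\[ (\mathcal T-h\partial_x^2)a=-e^{-A/h}\int_0^A\partial_x^2\hat a\,d\sigma,\qquad a|_{\tau=0}=1-e^{-A/h}. \]
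Let $\chi\in C_c^\infty(B_{3\delta/2})$ equal $1$ on $B_\delta$, and put $\tilde U:=\chi(x-y)(4\pi h\tau)^{-\nu/2}e^{-\phi/h}a$. By (\ref{conj}), $\psi\geqslant0$ and (\ref{tau1}),
\[ |(\partial_\tau+P)\tilde U|\leqslant C\bigl(e^{-A/h}+\tau^{-1}1_{|x-y|\geqslant\delta}\bigr)U_0(\tau,x,y)\leqslant Ce^{-A/h}U_0(2\tau,x,y). \]
As $\tau\to0^+$, $\tilde U$ tends to $1-e^{-A/h}$ times the Dirac mass at $y$. Duhamel's formula and $0\leqslant U\leqslant U_0$ now give $|U-\tilde U|\leqslant Ce^{-A/h}U_0(2\tau,x,y)$.
\end{proof}

Let $N$ be any even multiple of $n$ such that $\tau:=t/N<\tau_1$, and let $d:=N\nu$. For $X=(x_1,\dots,x_N)\in\R^d$, with $x_0:=x_N$, define
\[ \Omega:=\{X\mid|x_j|<R_1,\ |x_j-x_{j-1}|<\delta\text{ for all }j\}, \]
\[ \Phi(t,X):=\sum_{j=1}^N\phi(\tau,x_j,x_{j-1}),\qquad\mathbf f(X):=\prod_{j=1}^nf_j(x_{jN/n}). \]
Thus $\Phi$ is the action of the broken trajectory with vertices $x_j$. By (\ref{coerc}) and (\ref{tau1}), $\Phi\geqslant2A$ on $\partial\Omega$ and $\Phi\geqslant c|X|^2$. So $\{X\in\Omega\mid\Phi\leqslant A\}$ is compact, and $\Phi(t,0)=0$ is the unique, non-degenerate minimum.

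The derivative $\partial_{x_j}\Phi$ is half the difference between the incoming and outgoing velocities at $x_j$. So critical points of $\Phi$ are $t$-periodic solutions of (\ref{newton}). Conversely, a periodic solution of action less than $A$ stays in $B_{R_1}$ and moves by at most $(4A\tau)^{1/2}\leqslant\delta/2$ in time $\tau$. It therefore comes from a critical point of $\Phi$. Hence
\begin{equation}\label{critvals}
\text{the critical values of $\Phi(t,\cdot)$ in $]0,A[$ are the elements of $\Sigma_t\cap\,]0,A[$.}
\end{equation}

At such a point the Hessians of $\Phi$ and $\mathcal S$ have the same index and nullity. Indeed, the Hessian of $\mathcal S$ splits orthogonally into two parts [Mi, \S15--16]. Its restriction to broken Jacobi fields is the Hessian of $\Phi$. Its restriction to fields vanishing at the vertices is positive definite, because $\tau_1$ is small.

\begin{proposition}\label{reduction}
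There is a function $b(t,X,\sigma)$, independent of $f$, analytic in $(t,X,\sigma)$ for $X$ near $\overline\Omega$ and $|\sigma|<2A$, with $b(t,X,0)>0$, such that
\[ \hat\theta_f=\partial_\sigma^{d/2}G_f\quad\text{on }]-\infty,A[, \]
where
\[ G_f(t,\sigma):=\int_{\{X\in\Omega\,\mid\,\Phi\leqslant\sigma\}}\mathbf f(X)\,b\bigl(t,X,\sigma-\Phi(t,X)\bigr)\,dX. \]
\end{proposition}

\begin{proof}
We have $\Theta_f=\int_{\R^d}\mathbf f(X)\prod_jU(\tau,x_j,x_{j-1})\,dX$. The region $|x_j|\geqslant R_1$ contributes at most $C\int_{|x|\geqslant R_1}U(t,x,x)dx$, which is negligible. The rest of $\R^d\setminus\Omega$ is negligible by $U\leqslant U_0$ and (\ref{tau1}).

On $\Omega$ we apply Lemma \ref{short}. Let $\hat a_j:=\hat a(\tau,x_j,x_{j-1},\cdot)$ and
\[ b:=(4\pi\tau)^{-d/2}\,\partial_\sigma^{N-1}(\hat a_1*\dots*\hat a_N),\qquad(u*v)(\sigma):=\int_0^\sigma u(s)v(\sigma-s)\,ds. \]
The convolution vanishes to order $N-1$ at $\sigma=0$, and $b|_{\sigma=0}=(4\pi\tau)^{-d/2}\prod_j\hat a_j(0)>0$. After $N-1$ integrations by parts we get, up to negligible terms,
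\[ \Theta_f=h^{-d/2}\int_\Omega\mathbf f\,e^{-\Phi/h}\int_0^Ab\,e^{-\sigma/h}\frac{d\sigma}h\,dX=h^{-d/2}\int_0^AG_f\,e^{-\sigma/h}\frac{d\sigma}h. \]
It remains to apply Lemma \ref{PW} to $\hat\theta_f-\partial_\sigma^{d/2}(1_{[0,A]}G_f)$.
\end{proof}

\section{Singularities of the reduced integral}\label{secfin}

\subsection{Regular values and the minimum}

\begin{lemma}\label{regular}
If $\sigma_0\in\,]0,A[$ is a regular value of $\Phi(t_0,\cdot)$, then $\hat\theta_f$ is analytic in $(t,\sigma)$ near $(t_0,\sigma_0)$. Near $(t_0,0)$, it is the product of $1_{\sigma\geqslant0}$ and an analytic function of $(t,\sigma)$.
\end{lemma}

\begin{proof}
The integrand $\mathbf f\,b(t,X,\sigma-\Phi)$ is analytic on both sides of the hypersurface $\Phi=\sigma$. Let $M$ be the compact hypersurface $\Phi(t_0,\cdot)=\sigma_0$. Near $M$ we use the coordinates $X=m+s\,\partial_X\Phi(t_0,m)$, $m\in M$. The equation $\Phi(t,X)=\sigma$ becomes $s=s(t,\sigma,m)$, with an analytic right hand side. So $G_f$ is the sum of an integral over the fixed compact set $\Phi(t_0,\cdot)\leqslant\sigma_0$ and of an integral $\int_M\int_0^{s(t,\sigma,m)}\cdots\,ds\,dm$. Both are analytic in $(t,\sigma)$.

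Near $X=0$, the analytic Morse lemma with parameter gives coordinates $Y$ in which $\Phi=Y^2$. Thus, for small $\sigma\geqslant0$,
\[ G_f=\sigma^{d/2}\int_{|Y|\leqslant1}g(t,\sigma^{1/2}Y,\sigma)\,dY \]
with $g$ analytic. The integral is even in $\sigma^{1/2}$, hence analytic in $(t,\sigma)$. Since $G_f=0$ for $\sigma<0$, differentiating $d/2$ times produces no Dirac mass.
\end{proof}

\subsection{Critical values}

We now fix $t$ and drop it from the notation. Let $\sigma_0\in\,]0,A[$ be a critical value of $\Phi$. Near $\sigma_0$, $G_f$ is analytic, or smooth, if and only if $\hat\theta_f$ is. The next lemma requires no non-degeneracy.

\begin{lemma}\label{baire}
Let $n=N$. There is $f\in\mathcal B^N$ such that $G_f$ is not analytic at $\sigma_0$.
\end{lemma}

\begin{proof}
\textbf{-1-} Suppose the contrary. For $m\geqslant1$, let $\mathcal E_m$ be the set of $f$ such that $G_f$ extends holomorphically to $|\sigma-\sigma_0|<1/m$, with modulus at most $m$. These sets cover $\mathcal B^N$, and they are closed by Montel's theorem. By Baire's theorem, one of them contains a product of balls. Since $G_f$ is multilinear in $f$, taking differences in each argument gives
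\[ |G_f(\sigma)|\leqslant C\prod_j\|f_j\|\qquad(|\sigma-\sigma_0|<1/m,\ f\in\mathcal B^N). \]
The same bound clearly holds on $[0,A]$. Let
\[ \varphi(\sigma):=i(\sigma-\sigma_0)-(\sigma-\sigma_0)^2,\qquad T_\mu(f):=\int_0^Ae^{\mu\varphi(\sigma)}G_f(\sigma)\,d\sigma. \]
Deform the path so that it passes above $\sigma_0$ along a small half-circle. Then $\re\varphi<0$ on the whole path. So there is $\varepsilon>0$ such that
\begin{equation}\label{upper}
|T_\mu(f)|\leqslant Ce^{-\varepsilon\mu}\prod_j\|f_j\|\qquad(\mu\geqslant1,\ f\in\mathcal B^N).
\end{equation}

\step{2} Let $X^0$ be a critical point with $\Phi(X^0)=\sigma_0$. Take $f_j(x):=e^{-\mu\eta(x-x_j^0)^2}$, where $0<N\eta\rho^2<\varepsilon$. Since $\|f_j\|\leqslant e^{\mu\eta\rho^2}$, (\ref{upper}) shows that $T_\mu(f)$ decays exponentially as $\mu\to+\infty$.

On the real axis, $\varphi'\neq0$ and $\re\varphi\leqslant0$, with $\re\varphi(A)<0$. Integrating first in $\sigma$, twice by parts, we get
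\[ T_\mu(f)=\int_{\Phi<A}e^{-\mu\eta(X-X^0)^2}\Bigl(-\frac{e^{\mu\varphi(\Phi)}\,b(X,0)}{\mu\,\varphi'(\Phi)}+O(\mu^{-2})\Bigr)dX. \]
Put $X=X^0+\mu^{-1/2}Y$. By dominated convergence,
\[ \mu^{1+d/2}\,T_\mu(f)\longrightarrow i\,b(X^0,0)\int_{\R^d}e^{\frac i2Y\cdot\Phi''(X^0)Y-\eta Y^2}dY\neq0. \]
This is a contradiction.
\end{proof}

\begin{lemma}\label{nocancel}
Let $\mathbf f=1$, and suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] The critical points on the level $\sigma_0$ form finitely many non-degenerate manifolds, and those of largest dimension have the same index.
\item[(b)] There are finitely many critical points on this level, and at each of them $\Phi''$ is non-negative with nullity at most one.
\end{itemize}
Then $G$ is not smooth near $\sigma_0$.
\end{lemma}

\begin{proof}
An analytic function has finitely many critical values on a compact set. Let $\chi\in C_c^\infty(]0,A[)$ equal $1$ near $\sigma_0$, with no other critical value in its support. It suffices to show that the Fourier transform of $\chi G$ does not decay rapidly. Integrations by parts in $\sigma$ give, as $\mu\to+\infty$,
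\[ \int e^{i\mu\sigma}\chi G\,d\sigma\sim\sum_{j\geqslant0}\Bigl(\frac i\mu\Bigr)^{j+1}\int_\Omega e^{i\mu\Phi}b_j\,dX, \]
where $b_j\in C_c^\infty(\Omega)$ is supported in $\Phi^{-1}(\operatorname{supp}\chi)$ and $b_0=\chi(\Phi)b(X,0)$. We compute the leading term for $j=0$. The same computation shows that the terms with $j\geqslant1$ are smaller by a factor $O(1/\mu)$.

In case (a), by stationary phase, a manifold of dimension $k$ and index $\iota$ contributes a positive multiple of
\[ e^{i\mu\sigma_0}e^{i\pi(d-k-2\iota)/4}\mu^{-(d-k)/2} \]
to $\int e^{i\mu\Phi}b_0$. The terms with largest $k$ have the same argument and do not cancel.

In case (b) the critical points are isolated. Near each of them the splitting lemma gives coordinates in which $\Phi=\sigma_0+y_1^2+\dots+y_{d-1}^2\pm u^m$, with $m\geqslant2$. The leading contribution is a positive multiple of
\[ e^{i\mu\sigma_0}e^{i\pi(d-1)/4}\mu^{-(d-1)/2-1/m}\int_\R e^{\pm iu^m}du. \]
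The last integral has real part $2\Gamma(1+\frac1m)\cos\frac\pi{2m}>0$. So the terms with largest $m$ do not cancel.
\end{proof}

\section{Proofs of Proposition \ref{structure}, Theorem \ref{main} and Corollary \ref{cor}}

\subsection{Proof of Proposition \ref{structure}}

Choose $A$ larger than every element of $\Sigma_t$. By (\ref{critvals}) and the analyticity of $\Phi$, the set $\Sigma_t$ is finite. The three assertions are Lemmas \ref{regular}, \ref{baire} and \ref{nocancel}(a).

\subsection{Proof of Theorem \ref{main}}

\step{1} Suppose that there is no instanton for $t\in I$. Let $\sigma_*$ be given by Proposition \ref{large}, and take $A>\sigma_*+1$. By Lemma \ref{regular} and compactness, $\hat\theta_f(t,\cdot)|_{\sigma>0}$ extends to a complex neighbourhood of $[0,\sigma_*+1]$ independent of $t\in I$. The extension is uniformly bounded and continuous in $t$.

Together with the region of Proposition \ref{large}, this neighbourhood covers $S_\kappa$ for small $\kappa$. This gives (\ref{growth}), and Vitali's theorem gives the continuity in $t$ with values in $\mathcal A(S_\kappa)$. The distribution $\hat\theta_f$ has no singular part at $0$, so (\ref{laplace}) is an ordinary integral. This proves the last statement of the theorem and $1\Rightarrow2$. The implication $2\Rightarrow1$ follows from assertion 2 of Proposition \ref{structure}.

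\step{2} We prove $1\Rightarrow3$. If $q\in\mathcal B_0$ is small in $C^2$, then $V+q$ satisfies (H1) and, by Remark \ref{examples}, (H2). Moreover $x\cdot\partial_x(V+q)>0$ for $|x|\geqslant R$ and for $0<|x|\leqslant r_0$, with $r_0$ independent of $q$. By (\ref{max}), an instanton of $V+q$ satisfies $r_0\leqslant\max|\gamma|\leqslant R$. If instantons existed along a sequence $q\to0$, a subsequence would converge to an instanton of $V$. So step 1 applies to $V+q$ when $q$ is small.

\step{3} For $3\Rightarrow1$, let $\gamma$ be an instanton of $V$ and let $\Gamma$ be its image. We first perturb $V$ so that the time translates of some instanton form a non-degenerate manifold. We begin with arbitrarily small smooth perturbations, compactly supported away from $0$.

If $\gamma$ is a constant $x_0$, it suffices to add $\varepsilon(x-x_0)^2$ near $x_0$. Suppose that $\gamma$ is not constant. By analyticity, $\Gamma$ is an embedded arc, traversed with non-zero speed, near all but finitely many of its points. We choose such a point $y\neq0$. If $\Gamma$ is not contained in a line, we also require the curvature at $y$ to be non-zero.

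If $\Gamma$ is contained in a line, a preliminary perturbation is needed. The line is invariant by analyticity. Let $u$ be the arc length on it. The motion is an oscillation between two turning points at which $V=v$, and its least period is $T(v)=\int(V-v)^{-1/2}du$. Consider perturbations $q$ supported near $y$ and depending only on $u$ near the line. The first variations of $T(v)$ and $T'(v)$ are
\[ -\tfrac12\int q\,(V-v)^{-3/2}du,\qquad-\tfrac34\int q\,(V-v)^{-5/2}du. \]
These two linear forms are independent. So we can achieve $T'(v)\neq0$ without changing $T(v)$, and we replace $\gamma$ by the new oscillation with image $\Gamma$. The periodic Jacobi fields parallel to the line are then the multiples of $\dot\gamma$.

In both cases we now add $\varepsilon\chi\dist(\cdot,\Gamma)^2$, where $\chi\geqslant0$ is a cut-off function at $y$. The loop $\gamma$ remains critical, and the Hessian of $\mathcal S$ is increased by $\varepsilon$ times a non-negative form. By first order perturbation theory, for small $\varepsilon>0$ the new kernel is the intersection of the old one with the kernel of this form. An element of it is a periodic Jacobi field which equals $a(s)\dot\gamma(s)$ on some interval, where necessarily
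\[ \ddot a\,\dot\gamma+2\dot a\,\ddot\gamma=0. \]
In the curved case this forces $\dot a=0$. In the straight case the field stays parallel to the line. In both cases it is a constant multiple of $\dot\gamma$, which is the required non-degeneracy.

Such an instanton persists under small changes of the potential. It remains non-degenerate, and it is locally unique up to translation. For a constant loop this is the implicit function theorem. Otherwise, apply that theorem to the system
\[ \ddot\gamma_1-2\partial_xV(\gamma_1)=a\dot\gamma,\qquad\int_0^t(\gamma_1-\gamma)\cdot\dot\gamma\,ds=0 \]
in the unknowns $\gamma_1$ and $a\in\R$, and pair the first equation with $\dot\gamma_1$ to see that $a=0$.

Finally, our perturbation is a limit of elements of $\mathcal B_0$ in every $C^k$ norm: convolve it with a narrow Gaussian, and subtract an affine function times $e^{-x^2}$. So we may assume from now on that $V$ itself has a non-degenerate instanton $\gamma$. We denote its image by $\Gamma$ and its action by $\sigma_0$.

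\step{4} We now separate the action of $\gamma$ from the others. Let $\mathcal O$ consist of the translates of $\gamma$ and of its time reversal. Let $\mathcal K$ be the set of the other instantons with action $\sigma_0$. It is compact, since $\mathcal O$ is isolated.

There is a point $y\in\Gamma$ which lies on no loop of $\mathcal K$ contained in $\Gamma$. This is clear if $\gamma$ is constant. If $\Gamma$ is a segment, take an end point: a loop contained in $\Gamma$ has zero velocity there, so it is a translate of $\gamma$. Otherwise take a point of non-zero curvature as in step 3. There the normal component of (\ref{newton}) determines the speed, hence the velocity up to sign.

Let $\chi\geqslant0$ be continuous, positive at $y$, and zero on the loops of $\mathcal K$ contained in $\Gamma$. By compactness, for large $M$ the function $q:=M\dist(\cdot,\Gamma)-\chi$ satisfies
\begin{equation}\label{sep}
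\int_0^tq(\gamma)\,ds<\inf_{\gamma_1\in\mathcal K}\int_0^tq(\gamma_1)\,ds.
\end{equation}
The algebra $\mathcal B_0+\R$ is dense in $C^0(\overline{B_R})$ by the Stone--Weierstrass theorem, and constants do not affect (\ref{sep}). So (\ref{sep}) also holds for some $q\in\mathcal B_0$.

Let $\Phi_\varepsilon$ be the phase built in Section \ref{secred} for $V+\varepsilon q$, with $A>\sigma_0$. It is analytic in $(\varepsilon,X)$, and $\partial_\varepsilon\Phi_\varepsilon$ is the integral of $q$ along the broken trajectory. Let $X_\varepsilon$ be critical points of $\Phi_\varepsilon$ which converge, along a sequence $\varepsilon\to0^+$, to a loop $\gamma_1\in\mathcal O\cup\mathcal K$. Then $\partial_X\Phi_0(X_\varepsilon)=O(\varepsilon)$. Near the limit point, \L ojasiewicz's inequality [\L o] reads $|\Phi_0-\sigma_0|\leqslant C|\partial_X\Phi_0|^{1+c}$. Hence
\[ \Phi_\varepsilon(X_\varepsilon)=\sigma_0+\varepsilon\int_0^tq(\gamma_1)\,ds+o(\varepsilon). \]
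By (\ref{sep}), for small $\varepsilon>0$ no other instanton has the same action as the continuation of $\mathcal O$. Translation and time reversal preserve the index. By assertion 3 of Proposition \ref{structure}, the partition function of $V+\varepsilon q$ is not summable. This proves $3\Rightarrow1$.

\subsection{Proof of Corollary \ref{cor}}

The first assertion follows from (\ref{max}); for convex $V$ one has $x\cdot\partial_xV\geqslant V$. Let $\nu=1$. If $0$ is the only critical point, then $xV'(x)>0$ for $x\neq0$ and the first assertion applies.

Otherwise there are constant instantons, and we must show that $\Theta(t,\cdot)$ is not summable. The non-zero critical points of $V$ are finite in number. Let $v_1>0$ be the least value of $V$ on them. If $xV'(x)<0$, then $V$ has a local minimum beyond $x$ with a smaller value, so $V(x)>v_1$. In particular $V''\geqslant0$ at the critical points where $V=v_1$.

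Let $\gamma$ be a non-constant instanton, and let $x$ be its position when $|\gamma|$ is maximal. There $\dot\gamma=0$, so $V'(x)\neq0$, and (\ref{max}) gives $xV'(x)<0$. By conservation of energy,
\[ V(\gamma)-\tfrac14\dot\gamma^2=V(x)>v_1, \]
so $\mathcal S(\gamma)>tv_1$. The instantons of action $tv_1$ are therefore finitely many constant loops $x_0$ with $V''(x_0)\geqslant0$. Their Hessian $\int_0^t(\frac12\dot\xi^2+V''(x_0)\xi^2)ds$ is non-negative with nullity at most one. By Lemma \ref{nocancel}(b), $\hat\theta(t,\cdot)$ is not smooth near $tv_1$.

\section{Proof of Theorem \ref{eig}}

We use Nevanlinna's theorem [So]: a function $E$ is summable if it is holomorphic on a disc $\re(1/h)>K$ and if there are coefficients $e_j$ such that, on this disc,
\begin{equation}\label{nev}
\Bigl|E(h)-\sum_{j<l}e_jh^j\Bigr|\leqslant C^{l+1}\,l!\,|h|^l\qquad(l\geqslant0).
\end{equation}
By Schwarz reflection it suffices to work in a region $0\leqslant\alpha<\pi/2$, $|h|<h_0$.

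\step{1} We first continue the eigenvalue. By (\ref{virial}), (H1) and (H2), there is $\chi\in C_c^\infty(B_{2R})$ with $0\leqslant\chi<2$ and $\chi V+x\cdot\partial_xV\geqslant cx^2$ on $B_{2R}$. Let $\varepsilon:=\vartheta/L$ and $\varpi:=1+i\varepsilon\chi$. On $B_{2R}$,
\begin{align*}
\varpi J^{-2}&=1-i\varepsilon(2-\chi)+O(\varepsilon^2),\\
\varpi V(z)&=V+i\varepsilon(\chi V+x\cdot\partial_xV)+O(\varepsilon^2x^2).
\end{align*}
We fix $L$ so large that $\re(h\varpi J^{-2})\geqslant c|h|$ and $\re(\lambda\varpi V(z))\geqslant c|\lambda|x^2$ on $B_{2R}$. Constants may now depend on $L$. Outside $B_{2R}$ we use (\ref{kin}), Lemma \ref{pot} and (\ref{imV2}). The term containing $\partial_x\varpi$ is absorbed by the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{ell}
\re p(u,\bar\varpi u)\geqslant c|h|\int_{B_{2R}}|\partial_xu|^2+c|\lambda|\int\min(x^2,1)|u|^2-C|h|\,\|u\|^2.
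\end{equation}

Put $x=|h|^{1/2}y$, $g:=h^{1/2}$ and $\omega:=e^{-i\alpha/2}(1+i\varepsilon)$. Then $|\arg\omega|\leqslant\frac\pi4-c$, and for $|x|<3L$,
\begin{equation}\label{scaled}
\tilde P=-\omega^{-2}\partial_y^2+g^{-2}V(g\omega y).
\end{equation}
Let $V_j$ be the homogeneous part of degree $j$ of the Taylor series of $V$. The operators $-\omega^{-2}\partial_y^2+\omega^2V_2(y)$, $|\arg\omega|<\pi/4$, form a holomorphic family with compact resolvent. For $\omega>0$ they are unitarily equivalent to $P_0$. So they all have the spectrum of $P_0$. In the same way, for $h>0$, $\tilde P$ and $P$ have the same eigenvalues with the same algebraic multiplicities.

Let $\mathcal D$ be a closed disc centred at $E_0$ which contains no other eigenvalue of $P_0$. We claim that $\|(\tilde P-w)^{-1}\|\leqslant C$ for $w\in\partial\mathcal D$ and $|h|$ small. If not, since $\tilde P$ has compact resolvent, there are sequences $h\to0$, $w\in\partial\mathcal D$ and $u$, normalized in $L^2(dy)$, with $(\tilde P-w)u\to0$. We may assume that $\omega$ and $w$ converge. By (\ref{ell}), the quantity
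\[ \int_{|y|<2R|h|^{-1/2}}|\partial_yu|^2dy+\int\min(y^2,|\lambda|)\,|u|^2dy \]
is bounded. So a subsequence converges in $L^2$ to a unit vector $u_\infty$ with $\partial_yu_\infty,\ yu_\infty\in L^2$. By (\ref{scaled}), $u_\infty$ is an eigenfunction of $-\omega^{-2}\partial_y^2+\omega^2V_2$ with eigenvalue on $\partial\mathcal D$. This contradiction proves the claim.

The Riesz projection of $\tilde P$ associated with $\mathcal D$ is thus holomorphic in $h$. Its rank is one for real $h$, hence everywhere. This continues $E(h)$ holomorphically. The function $w\mapsto(E(h)-w)(\tilde P-w)^{-1}$ is holomorphic on $\mathcal D$, and the maximum principle gives
\begin{equation}\label{quasi}
|E(h)-w|\,\|u\|\leqslant C\|(\tilde P-w)u\|\qquad(w\in\mathcal D).
\end{equation}

\step{2} We next estimate the Rayleigh--Schr\"odinger series. Let $u_0$ be a normalized eigenfunction of $P_0$ for $E_0$. For $k\geqslant1$, define $E_k$ and $u_k\perp u_0$ by
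\[ E_k=\sum_{j=1}^k\langle V_{j+2}u_{k-j},u_0\rangle,\qquad(P_0-E_0)u_k=\sum_{j=1}^k(E_j-V_{j+2})u_{k-j}. \]
By parity, $E_k=0$ for odd $k$. Let $\mathcal H_l$ be the span of the Hermite eigenfunctions of $P_0$ of degree at most $l$. If $u_0\in\mathcal H_{l_0}$, then $u_k\in\mathcal H_{l_0+3k}$. We have $\|y_iu\|\leqslant C(l+1)^{1/2}\|u\|$ on $\mathcal H_l$, and $\|y_iy_{i'}u\|\leqslant C\|P_0u\|$. So, for $1\leqslant j\leqslant k\leqslant m$,
\[ \|V_{j+2}u_{k-j}\|\leqslant(Cm^{1/2})^j\|P_0u_{k-j}\|. \]
The numbers $X_k:=m^{-k/2}\|P_0u_k\|$ and $Y_k:=m^{-k/2}|E_k|$ therefore satisfy
\[ Y_k\leqslant\sum_{j=1}^kC^jX_{k-j},\qquad X_k\leqslant C\sum_{j=1}^k(Y_j+C^j)X_{k-j}\qquad(1\leqslant k\leqslant m). \]
They are dominated by the Taylor coefficients in $s$ of the solution of
\[ Y=\frac{Cs}{1-Cs}\,X,\qquad X=X_0+C\Bigl(Y+\frac{Cs}{1-Cs}\Bigr)X. \]
This solution is analytic at $s=0$ by the implicit function theorem, and it does not depend on $m$. Hence
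\begin{equation}\label{RS}
|E_k|+\|u_k\|\leqslant C(Cm^{1/2})^k\qquad(k\leqslant m).
\end{equation}
Taking $m=k=2j$ gives $|E_{2j}|\leqslant C^{j+1}j!$.

Cauchy's estimate for the generating function of the Hermite polynomials, on the circle of radius $l^{1/2}$, gives $|H_l(v)|\leqslant C^l(l!)^{1/2}e^{2l^{1/2}|v|}$ for $v\in\C$. Since $\re\omega^2\geqslant c$, every $u\in\mathcal H_l$ satisfies
\begin{equation}\label{herm}
|u(\omega y)|+|(\partial u)(\omega y)|\leqslant C^{l+1}e^{-cy^2}\|u\|\qquad(y\in\R^\nu).
\end{equation}

\step{3} Let $\eta>0$ be small and let $m:=\lfloor\eta/|h|\rfloor$. Let $\chi_1\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Put
\[ u(y):=\chi_1(m^{-1/2}y)\sum_{k=0}^mg^ku_k(\omega y),\qquad w:=\sum_{k=0}^mg^kE_k . \]
By (\ref{RS}) and (\ref{herm}), the $k$-th terms of these sums are bounded by $C(C\eta^{1/2})^ke^{-cy^2}$ and $C(C\eta^{1/2})^k$, with $C$ independent of $\eta$. So $\|u\|\geqslant c$ and $w\in\mathcal D$, if $\eta$ and then $|h|$ are small.

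By (\ref{scaled}) and the recursion, $(\tilde P-w)u$ is the sum of a commutator with the cut-off and of
\[ \chi_1(m^{-1/2}y)\sum_{k\leqslant m,\ j+k>m}g^{j+k}\bigl((V_{j+2}-1_{j\leqslant m}E_j)u_k\bigr)(\omega y). \]
The commutator is $O(e^{-cm})$ in $L^2$. For $|y|\leqslant m^{1/2}$, the general term of the sum is at most $Cm(C\eta^{1/2})^{j+k}e^{-cy^2}$. For small $\eta$ we get $\|(\tilde P-w)u\|\leqslant Ce^{-cm}$, and (\ref{quasi}) yields
\[ \Bigl|E(h)-\sum_{2j\leqslant m}E_{2j}h^j\Bigr|\leqslant Ce^{-c/|h|}. \]
This implies (\ref{nev}) with $e_j=E_{2j}$. Indeed $e^{-c/|h|}\leqslant l!\,(|h|/c)^l$. Moreover, since $|E_{2j}|\leqslant C^{j+1}j!$ and $\eta$ is small, each term $E_{2j}h^j$ with $j$ between $l$ and $m/2$ is bounded by $2^{-|j-l|}C^{l+1}l!\,|h|^l$. Theorem \ref{eig} is proved.

\section{Appendix A}

We collect two standard facts. For the matrix version of the first one, see [Co].

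\begin{lemma}\label{trace}
Let $T$ be the operator of a densely defined closed sectorial form. Let $B$ be self-adjoint and bounded below, with compact resolvent, and suppose that $\re T\geqslant B$ in the sense of forms. Then, for $s>0$,
\[ \|e^{-sT}\|\leqslant\|e^{-sB}\|,\qquad\|e^{-sT}\|_1\leqslant\Tr e^{-sB}. \]
\end{lemma}

\begin{proof}
Let $b_1\leqslant b_2\leqslant\cdots$ be the eigenvalues of $B$. Let $\mathcal G(s)$ be the Gram determinant of $e^{-sT}u_1,\dots,e^{-sT}u_k$, and let $\Pi_s$ be the orthogonal projection onto their span. By the min-max principle,
\[ \mathcal G'=-2\mathcal G\,\re\Tr(\Pi_sT\Pi_s)\leqslant-2(b_1+\dots+b_k)\mathcal G. \]
So, for every $k$, the product of the $k$ largest singular values of $e^{-sT}$ is at most $\prod_{j\leqslant k}e^{-sb_j}$. By Weyl's majorization inequality, the same holds for sums in place of products.
\end{proof}

We apply the lemma, up to an additive constant, to two operators. The first is $B=-a\partial_x^2+a'x^2$, for which $\Tr e^{-sB}\leqslant(2s\sqrt{aa'})^{-\nu}$. The second is $B=-a\partial_x^2$ on $B_r$ with Dirichlet conditions, for which $\Tr e^{-sB}\leqslant Cr^\nu(as)^{-\nu/2}$.

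If $T$ comes from a holomorphic family of closed sectorial forms with a common domain, then $e^{-sT}$ is holomorphic in operator norm [Ka, Theorems VII.4.2 and IX.2.6]. When the trace norms are locally bounded, the traces used in this paper are holomorphic too, by Vitali's theorem applied to their partial sums.

\begin{lemma}\label{PW}
Let $u$ be a tempered distribution supported in $[0,+\infty[$, and let $\mathcal L(\lambda):=\langle u,e^{-\lambda\sigma}\rangle$. If $\mathcal L(\lambda)=O(\lambda^Me^{-A\lambda})$ as $\lambda\to+\infty$ along the real axis, then $u$ vanishes on $]-\infty,A[$.
\end{lemma}

\begin{proof}
The function $\mathcal L$ is holomorphic and polynomially bounded for $\re\lambda\geqslant1$. For a large integer $M'$, the function $\lambda^{-M'}e^{A\lambda}\mathcal L(\lambda)$ is of exponential type there, and it is bounded on $\re\lambda=1$ and on $[1,+\infty[$. By the Phragm\'en--Lindel\"of principle in each quadrant, it is bounded for $\re\lambda\geqslant1$. Moving the line of integration to the right in the inversion formula gives the result.
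\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[A-C] J. Aguilar, J.-M. Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, Comm. Math. Phys. 22 (1971), 269--279.

[B-B] R. Balian, C. Bloch, Solution of the Schr\"odinger equation in terms of classical paths, Ann. Physics 85 (1974), 514--545.

[B-C-D] P. Briet, J.-M. Combes, P. Duclos, On the location of resonances for Schr\"odinger operators in the semiclassical limit II. Barrier top resonances, Comm. Partial Differential Equations 12 (1987), 201--222.

[B-C-D-S] A. Bhattacharya, J. Cotler, A. Dersy, M. D. Schwartz, Renormalons as saddle points, arXiv:2410.07351.

[CdV] Y. Colin de Verdi\`ere, Spectre du laplacien et longueurs des g\'eod\'esiques p\'eriodiques II, Compositio Math. 27 (1973), 159--184.

[C-F-K-S] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, Schr\"odinger Operators, Springer, 1987.

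[Co] J. E. Cohen, Spectral inequalities for matrix exponentials, Linear Algebra Appl. 111 (1988), 25--28.

[D-D-P] E. Delabaere, H. Dillinger, F. Pham, Exact semiclassical expansions for one-dimensional quantum oscillators, J. Math. Phys. 38 (1997), 6126--6184.

[G-G-S] S. Graffi, V. Grecchi, B. Simon, Borel summability: application to the anharmonic oscillator, Phys. Lett. B 32 (1970), 631--634.

[Ha1] T. Harg\'e, Borel summation of the semi-classical expansion of the partition function associated to the Schr\"odinger equation, arXiv:1305.3738.

[Ha2] T. Harg\'e, Borel summation of the small time expansion of the heat kernel. The scalar potential case, arXiv:1301.7742.

[Hu] W. Hunziker, Distortion analyticity and molecular resonance curves, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

[Ka] T. Kato, Perturbation Theory for Linear Operators, second edition, Springer, 1976.

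[L-L-T] S. Li, Y. Li, X. Tang, Heat kernel and resurgence, arXiv:2606.21909.

[\L o] S. \L ojasiewicz, Ensembles semi-analytiques, I.H.E.S. notes, 1965.

[Mi] J. Milnor, Morse Theory, Princeton University Press, 1963.

[Re] J. Rezende, The method of stationary phase for oscillatory integrals on Hilbert spaces, Comm. Math. Phys. 101 (1985), 187--206.

[So] A. D. Sokal, An improvement of Watson's theorem on Borel summability, J. Math. Phys. 21 (1980), 261--263.

[S-S-V] M. Serone, G. Spada, G. Villadoro, The power of perturbation theory, J. High Energy Phys. 05 (2017), 056; arXiv:1702.04148.

[tH] G. 't Hooft, Can we make sense out of ``quantum chromodynamics''?, in The Whys of Subnuclear Physics (Erice, 1977), Plenum, 1979.

[Vo] A. Voros, The return of the quartic oscillator. The complex WKB method, Ann. Inst. H. Poincar\'e A 39 (1983), 211--338.

\endgroup
\end{document}
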